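\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sing}{\mathfrak S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Lattice points in random small sets]{Lattice Points on Spheres and Ellipsoids in Random Small Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $d\ge5$ we show that the integer points on a large sphere in $\R^d$ meet almost all rotated copies of a subset of the sphere, as soon as the expected number of points in a copy tends to infinity. In particular, the averaged covering exponent equals $1$. For odd $d$ and general radius this was known only under the Lindel\"of hypothesis. The proof gives a variance bound for all integral lattices, which has the Poisson order for small sets. For $d\ge9$ we also treat caps of thin shells around irrational ellipsoids, and we show that the pair correlation of the lattice points is Poissonian.
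\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a lattice in $\R^d$ and let $E$ be the set of its points on the sphere $|x|^2=N$, or in a thin shell around this sphere. In a basis of $L$ these are the integer points on or near an ellipsoid. We project $E$ radially to the unit sphere and count the projected points in a randomly rotated copy of a set $\Omega\subset S^{d-1}$. The mean of this count is
\[
\mu=|E|\,\sigma(\Omega),
\]
where $\sigma$ is the invariant probability measure. If $\mu$ is small, most copies of $\Omega$ are empty. The \emph{almost covering problem} asks whether, conversely, almost all copies contain a point once $\mu$ is large. Independent random points have this property, because the variance of their count is at most $\mu$.

We give a positive answer for all integral lattices of dimension $d\ge5$, for each individual $N$ and for sets of any shape (Theorem \ref{thm:var} and Corollary \ref{cor:cover}). For caps and $d\ge9$ we do the same for irrational lattices, and we determine the pair correlation (Theorem \ref{thm:pair} and Corollary \ref{cor:pair}).

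For $L=\Z^3$, Bourgain, Rudnick and Sarnak \cite{BRS} conjectured that the variance in small caps is asymptotic to $\mu$ and that the pair correlation is Poissonian. They proved the variance bound $O(N^\eps\mu)$ under the Lindel\"of hypothesis. Humphries and Radziwi\l\l\ \cite{HR} obtained the asymptotic variance for certain thin annuli, and Lutsko \cite{Lut} proved an upper bound on average over $N$.

In higher dimensions there are empty caps of radius $\gg N^{-1/4}$. For $d\ge5$ Sardari \cite{SarA} showed that every cap of radius $N^{-1/4+\eps}$ contains a point. This radius is much larger than the mean spacing $N^{-1/2+1/(2d-2)}$. Sarnak \cite{Sarnak} introduced the averaged covering exponent, which disregards a small proportion of the caps, and showed that it has the optimal value $1$ for $d=4$. The closest result to ours is again due to Sardari \cite{SarB}. For an integral lattice, $N$ coprime to twice its determinant, and smoothed caps, he bounded the variance by $O(N^\eps\mu)$ under any one of three assumptions: $d$ is even, $N$ has bounded squarefree part, or the Lindel\"of hypothesis holds for holomorphic modular forms. He deduced that the averaged covering exponent is $1$ for even $d\ge4$. His proof uses the Ramanujan bound, which is not known in half-integral weight, and so the odd dimensions remained open.

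We avoid cusp forms. Following \cite{SarB}, we average the variance over the genus. We then count pairs of points by Siegel's formula, as is done for $d=3$ in Linnik's basic lemma (see \cite{EMV}) and in \cite{BRS}. For $d\ge5$ the resulting singular series can be summed over the inner product with enough precision to isolate the diagonal term.

Irrational lattices have no genus. For them we start from G\"otze's method \cite{Goe}, which bounds a theta sum through the short vectors of an associated lattice and shows that these occur for few frequencies. We need in addition to save a factor larger than the radius of the sphere from the linear term of the theta sum. The new ingredient is Lemma \ref{lem:rays}, which bounds the intersection of the set of large values with the lines through short vectors of $L$. The integral case of Theorem \ref{thm:pair} is related to Kitaoka's asymptotic formulas for representations of binary forms \cite{Kit}, which we do not use.

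Section 2 contains the statements and Section 3 their proofs. The auxiliary results on local densities, lattices and theta sums are proved or quoted in Section 4.

\section{Results}

Let $\Delta$ be the covolume of $L$ and $L^*$ the dual lattice. We call $L$ \emph{integral} if $L\subset L^*$, and \emph{irrational} if no dilate of $L$ is integral. We put
\[
E=\begin{cases}
\{x\in L:\ |x|^2=N\}&\text{if $L$ is integral},\\
\{x\in L:\ N\le|x|^2<N+\delta\}&\text{if $L$ is irrational}.
\end{cases}
\]
In the first case $N$ is a positive integer with $E\neq\emptyset$. In the second case $\delta>0$ is fixed and $N$ is a large real number. Implied constants may depend on $L$, $\delta$ and $\eps$, but not on $N$ or $\Omega$. We write $e(t)=e^{2\pi it}$ and $\hat x=x/|x|$.

For a Borel set $\Omega\subset S^{d-1}$ and $\gamma\in SO(d)$ define
\[
Z(\gamma)=\#\{x\in E:\gamma\hat x\in\Omega\},\qquad
\Var(\Omega)=\int_{SO(d)}(Z(\gamma)-\mu)^2\,d\gamma ,
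\]
where $d\gamma$ is the Haar probability measure and $\mu=|E|\sigma(\Omega)$. The cap with centre $u$ and radius $\eta$ is $C(u,\eta)=\{v\in S^{d-1}:|u-v|\le\eta\}$. Its measure is denoted by $\sigma_\eta$.

\begin{theorem}\label{thm:var}
Let $L$ be integral, $d\ge5$ and $\eps>0$.
\begin{itemize}
\item[(1)] For every Borel set $\Omega\subset S^{d-1}$,
\[
\Var(\Omega)\ll\mu\,\bigl(1+\sigma(\Omega)^{2/(d-1)}N^{1/2+\eps}\bigr).
\]
\item[(2)] If the genus of $L$ has one class and $\Omega$ lies in a cap of radius $1/2$, then
\[
\Var(\Omega)=\mu\,\Bigl(1+O\bigl(\sigma(\Omega)^{2/(d-1)}N^{1/2+\eps}\bigr)\Bigr).
\]
\end{itemize}
\end{theorem}

Thus the variance is $O(\mu)$ for all caps of radius at most $N^{-1/4-\eps}$. Part (2) applies to $\Z^d$ with $5\le d\le8$ (see \cite{Kne}) and gives $\Var(\Omega)\sim\mu$ in the same range.

\begin{corollary}\label{cor:cover}
Let $L$ be integral and $d\ge5$. For every Borel set $\Omega$ with $\mu\ge1$, the probability that $Z=0$ is
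\[
\ll\mu^{-1}+\mu^{-1/2}N^{-1/5}.
\]
\end{corollary}

In particular, among the caps of measure $|E|^{-1+\eps}$ only a proportion $O(|E|^{-\eps/2})$ is empty. This says that the averaged covering exponent, taken along all $N$, equals $1$ for every $d\ge5$.

Our second theorem concerns the scale of the mean spacing and needs no assumption on the class number.

\begin{theorem}\label{thm:pair}
Let $L$ be integral or irrational and $d\ge9$. As $N\to\infty$,
\[
\frac1{|E|}\,\#\{(x,y)\in E^2:\ x\ne y,\ |\hat x-\hat y|\le\eta\}=|E|\sigma_\eta+o(1),
\]
uniformly in $\eta$ as long as $|E|\sigma_\eta$ is bounded.
\end{theorem}

\begin{corollary}\label{cor:pair}
Let $L$ be integral or irrational and $d\ge9$. Let $\Omega$ be a cap of radius $\eta=\eta(N)\in(0,1]$ and let $N\to\infty$.
\begin{itemize}
\item[(1)] If $\mu$ is bounded, then $\Var(\Omega)\sim\mu$.
\item[(2)] If $\mu\to\infty$, then $\Var(\Omega)=o(\mu^2)$. Hence almost all caps contain $(1+o(1))\mu$ points.
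\end{itemize}
\end{corollary}

Together with Theorem \ref{thm:var}(2), this gives the Poisson variance at the scale of the mean spacing for sums of $d$ squares, for every $d\ge5$.

\begin{remark}
For caps of radius larger than $N^{-1/4}$ we do not obtain the expected bound $O(N^\eps\mu)$, and for even $d$ the estimate of \cite{SarB} is stronger there. For odd $d$ and caps of fixed size that bound would imply the Ramanujan bound for theta series of half-integral weight. Our methods do not treat $d\le4$, or irrational lattices with $d\le8$.
\end{remark}

\section{Proofs}

We use the Fourier transform $\hat f(\tau)=\int f(t)e(-\tau t)\,dt$.

\begin{proof}[Proof of Theorem \ref{thm:var}]
The sphere can be partitioned into boundedly many pieces, each contained in a cap of radius $1/2$. By the triangle inequality in $L^2$ we may therefore assume in both parts that $\Omega$ lies in such a cap. We may also assume $\sigma(\Omega)>0$, and we put
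\[
U=N\sigma(\Omega)^{2/(d-1)}\le N .
\]

For $u,v\in S^{d-1}$ the probability that $\gamma u$ and $\gamma v$ both lie in $\Omega$ is a continuous function $k(\ip uv)$, with $k(1)=\sigma(\Omega)$ and $k(-1)=0$. Let
\[
\rho(t)=c_dN^{-1}(1-t^2/N^2)_+^{(d-3)/2}
\]
be the density of $N\ip uv$ under $\sigma\otimes\sigma$, and let $f(t)=k(t/N)\rho(t)$. This function is continuous, nonnegative and supported in $[-N,N]$. By Fubini's theorem and rotation invariance,
\[
\hat f(\tau)=\int_\Omega\int_\Omega e(-\tau N\ip uv)\,d\sigma(u)\,d\sigma(v).
\]
Hence $\hat f(0)=\sigma(\Omega)^2$, and Lemma \ref{lem:osc} gives
\[
|\hat f(\tau)|\ll\sigma(\Omega)^2(1+U|\tau|)^{-(d-1)/2}.
\]
Since $d\ge5$, it follows for every $q\ge1$ that
\begin{equation}\label{eq:fsum}
\sum_{b\in\Z\setminus\{0\}}|\hat f(b/q)|
\ll\sigma(\Omega)^2\min\Bigl\{\frac qU,\Bigl(\frac qU\Bigr)^{\frac{d-1}2}\Bigr\}
\le\sigma(\Omega)^2\Bigl(\frac qU\Bigr)^{\frac{d-3}2}.
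\end{equation}

We now use the notation of Lemma \ref{lem:siegel}. Let $Z_i$ be the counting function belonging to $L_i$, and let $r=\alpha_\infty(N)\Sing(N)$. Then $r\asymp|E|\asymp N^{d/2-1}$. For integers $|n|<N$ put
\begin{equation}\label{eq:beta}
T_n=\begin{pmatrix}N&n\\n&N\end{pmatrix},\qquad
\beta(n)=\prod_p\frac{\alpha_p(T_n)}{\alpha_p(N)^2}.
\end{equation}
We have $\alpha_\infty(T_n)=\alpha_\infty(N)^2\rho(n)$. So the genus average of the number of pairs with Gram matrix $T_n$ is $r^2\rho(n)\beta(n)$. Sorting all pairs by their inner product, we obtain
\begin{equation}\label{eq:genus}
\sum_i\omega_i\int\bigl(Z_i-r\sigma(\Omega)\bigr)^2d\gamma
=r\sigma(\Omega)+r^2\Bigl(\sum_{|n|<N}f(n)\beta(n)-\sigma(\Omega)^2\Bigr).
\end{equation}

Insert the expansion of $\beta(n)$ from Lemma \ref{lem:series}. By Poisson summation and \eqref{eq:fsum} with $q=1$,
\[
\sum_nf(n)\ll\sigma(\Omega)^2\bigl(1+U^{-(d-3)/2}\bigr).
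\]
As $U\le N$, the error term of that lemma contributes $O(\sigma(\Omega)^2U^{-(d-3)/2}N^\eps)$. By Poisson summation its main term contributes
\[
\sum_{q\le N^{2d}}\ \sum_{\substack{b\in\Z\\(b,q)=1}}c(b/q)\hat f(b/q).
\]
The term $b=0$, $q=1$ equals $\sigma(\Omega)^2$. Let $q^\flat$ be the largest divisor of $q$ composed of primes dividing $2\Delta^2N$. By Lemma \ref{lem:local},
\[
c(b/q)\ll q^{-(d-1)/2+\eps}(q^\flat)^{1/2}.
\]
In view of \eqref{eq:fsum}, the terms with $b\ne0$ contribute
\[
\ll\sigma(\Omega)^2U^{-(d-3)/2}\sum_{q\le N^{2d}}q^{-1+\eps}(q^\flat)^{1/2}.
\]
The last sum is at most
\[
N^{2d\eps}(1+2d\log N)\prod_{p\mid2\Delta^2N}(1-p^{-1/2})^{-1},
\]
which is $O(N^\eps)$ after renaming $\eps$. Finally,
\[
r\sigma(\Omega)U^{-(d-3)/2}\asymp\sigma(\Omega)^{2/(d-1)}N^{1/2}.
\]
So \eqref{eq:genus} equals $r\sigma(\Omega)\bigl(1+O(\sigma(\Omega)^{2/(d-1)}N^{1/2+\eps})\bigr)$.

If the genus has one class, then $r=|E|$ and this is (2). In general, all terms on the left of \eqref{eq:genus} are nonnegative, and $\Var(\Omega)\le\int(Z-r\sigma(\Omega))^2d\gamma$. This proves (1).
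\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cover}]
The probability is at most $\Var(\Omega)/\mu^2$. Since $\sigma(\Omega)\asymp\mu N^{1-d/2}$, $\mu\ge1$ and $d\ge5$, we have $\sigma(\Omega)^{2/(d-1)}N^{1/2}\ll\mu^{1/2}N^{-1/4}$. Now apply Theorem \ref{thm:var}(1) with $\eps=1/20$.
\end{proof}

We deduce Theorem \ref{thm:pair} from a smoothed version. From now on
\[
R=\sqrt N,\qquad H=R^{1/(d-1)}.
\]
Let $\cQ=\Q$ if $L$ is integral and $\cQ=\{0\}$ if $L$ is irrational. For $\alpha\in\cQ$ the function $e(\alpha|x|^2)$ on $L$ is periodic, and we denote its mean value by $G(\alpha)$. In the integral case $G(b/q)\ll q^{-d/2}$ for $(b,q)=1$. Call a continuous integrable function $\psi$ on $\R$ \emph{admissible} if $\hat\psi$ has compact support. For such $\psi$ the series
\[
\Sing_\psi(N)=\sum_{\alpha\in\cQ}\hat\psi(\alpha)G(\alpha)e(-\alpha N)
\]
converges absolutely and uniformly in $N$. We write $|S^j|$ for the area of $S^j$.

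\begin{theorem}\label{thm:smooth}
Let $d\ge9$, let $\psi_1,\psi_2$ be admissible, and let $w\in C_c(\R^d)$. Put
\[
\mathcal P=\sum_{\substack{x,y\in L\\x\ne y}}e^{\pi(1-|x|^2/N)}\,\psi_1(|x|^2-N)\,\psi_2(|y|^2-N)\,w\Bigl(\frac{y-x}H\Bigr).
\]
Then, as $N\to\infty$,
\[
\mathcal P=R^{d-2}\Bigl(\frac{|S^{d-2}|}{4\Delta^2}\,\Sing_{\psi_1}(N)\Sing_{\psi_2}(N)\int_{\R^d}\frac{w(m)}{|m|}\,dm+o(1)\Bigr).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
Let $\Sing$ be the singular series $\Sing(N)$ if $L$ is integral, and let $\Sing=\delta$ if $L$ is irrational. In both cases $\Sing\asymp1$ and
\begin{equation}\label{eq:E}
|E|=\frac{|S^{d-1}|}{2\Delta}R^{d-2}\bigl(\Sing+o(1)\bigr).
\end{equation}
For integral $L$ see Lemma \ref{lem:siegel}. For irrational $L$ this follows from the theorem of Bentkus and G\"otze \cite{BG99} that, for $d\ge9$, the lattice point remainder of the ball of radius $R$ is $o(R^{d-2})$.

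If $L$ is integral, we take $\psi_1(t)=\psi_2(t)=(\sin\pi t/\pi t)^2$. This function vanishes at the nonzero integers and the periodization of its Fourier transform is $1$. Thus $\mathcal P$ is a sum over $E^2$, and $\Sing_{\psi_1}(N)=\Sing$.

If $L$ is irrational, then $\Sing_\psi(N)=\int\psi$. Let $\chi$ be the indicator function of $[0,\delta)$. The Beurling--Selberg functions \cite{Vaa} are admissible functions $\psi^-\le\chi\le\psi^+$ with $\int(\psi^+-\psi^-)$ as small as we please. They satisfy
\[
\psi^-\otimes\psi^++\psi^+\otimes\psi^--\psi^+\otimes\psi^+\le\chi\otimes\chi\le\psi^+\otimes\psi^+ .
\]
Moreover, the exponential weight is $1+O(1/N)$ on $E$.

In both cases we approximate the indicator function of a ball from above and below by nonnegative functions $w$. For fixed $\lambda>0$, Theorem \ref{thm:smooth} shows that the number of pairs $x\ne y$ in $E$ with $|x-y|\le\lambda H$ is
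\[
R^{d-2}\Bigl(\frac{|S^{d-2}||S^{d-1}|}{4(d-1)\Delta^2}\Sing^2\lambda^{d-1}+o(1)\Bigr).
\]
By monotonicity this is uniform for bounded $\lambda$. For $x,y\in E$ we have $R|\hat x-\hat y|=|x-y|+O(1/R)$. For $\eta=\lambda H/R$ we have
\[
\sigma_\eta\sim\frac{|S^{d-2}|}{(d-1)|S^{d-1}|}\lambda^{d-1}R^{2-d}.
\]
Comparison with \eqref{eq:E} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pair}]
Let $Z_\eta(u)$ be the number of $x\in E$ with $\hat x\in C(u,\eta)$. Let $g(z)$ be the measure of the intersection of two caps of radius $\eta$ whose centres have distance $z$. This function is nonincreasing. So it is a mixture, of total mass $\sigma_\eta$, of indicator functions of intervals $[0,z]$ with $z\le2\eta$. The mean of $g(|u-v|)$ under $\sigma\otimes\sigma$ is $\sigma_\eta^2$. For bounded $\mu$, Theorem \ref{thm:pair} therefore gives
\[
\int Z_\eta^2\,d\sigma=\mu+\sum_{x\ne y}g(|\hat x-\hat y|)=\mu+\mu^2+o(\mu),
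\]
which is (1).

For (2), fix $\mu_0$ and define $\eta_0$ by $|E|\sigma_{\eta_0}=\mu_0$. Then $\eta_0/\eta\to0$ and
\[
\int_{C(u,\eta-\eta_0)}Z_{\eta_0}\,d\sigma\le\sigma_{\eta_0}Z_\eta(u)\le\int_{C(u,\eta+\eta_0)}Z_{\eta_0}\,d\sigma .
\]
Averaging over caps is a contraction on $L^2(\sigma)$, and $\sigma_{\eta\pm\eta_0}\sim\sigma_\eta$. Dividing by $\sigma_{\eta_0}\mu=\sigma_\eta\mu_0$ and using (1), we get $\limsup\|Z_\eta/\mu-1\|_2\le2\mu_0^{-1/2}$. Now let $\mu_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Constants may now depend on $\psi_1,\psi_2$ and $w$. We introduce the theta sum
\begin{equation}\label{eq:theta}
\theta(t,v)=\sum_{x\in L}e^{-\pi|x|^2/R^2}e\bigl(t|x|^2+\ip vx\bigr).
\end{equation}
With $m=y-x$, Fourier inversion gives
\begin{equation}\label{eq:fourier}
\mathcal P=e^\pi\iint\hat\psi_1(t-\tau)\hat\psi_2(\tau)e(-tN)\sum_{m\ne0}w\Bigl(\frac mH\Bigr)e(\tau|m|^2)\,\theta(t,2\tau m)\,dt\,d\tau .
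\end{equation}
Choose $T,C_0\ge1$ so that only $|t|,|\tau|\le T$ and $|m|\le C_0H$ occur. Define
\begin{equation}\label{eq:count}
\begin{gathered}
\cN(t;X,Y)=\#\{(h,k)\in L\times L^*:\ |h|\le X,\ |k-2th|\le1/Y\},\\
q_t=R\,\cN(t;R,R)^{-1/d}.
\end{gathered}
\end{equation}
We have $1\ll q_t\le R$. The number $q_t$ replaces the denominator of a rational approximation to $t$.

\medskip\noindent\emph{Large $q_t$.}
By Lemma \ref{lem:gap}(1), the set of $|t|\le T$ with $q_t\le q$ has measure $O(q^2/R^2)$. We combine this with Lemma \ref{lem:mean} on dyadic ranges of $q_t$. Since $2+\frac{16}7-\frac d2\le-\frac3{14}$, we obtain for $X\le C_0H$ and $A\ge0$
\begin{equation}\label{eq:minor}
\sum_{0<|m|\le X}\ \iint\limits_{\substack{|t|,|\tau|\le T\\q_t>A}}|\theta(t,2\tau m)|\,dt\,d\tau\ll\frac XH\,R^{d-2}(1+A)^{-3/14}.
\end{equation}
The case $A=0$ shows that the terms with $|m|\le\eps H$ contribute $O(\eps R^{d-2})$ to \eqref{eq:fourier}. So we may assume that $w$ vanishes near the origin. Now fix $\eps>0$ and choose $A$ so that the left side of \eqref{eq:minor}, with $X=C_0H$, is at most $\eps R^{d-2}$.

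\medskip\noindent\emph{Bounded $q_t$.}
By Lemma \ref{lem:gap}(2), the remaining $t$ lie within $C_1/R^2$ of a finite set $F_1\subset\cQ$. Here $C_1$ and $F_1$ do not depend on $N$. In this step constants may depend on $A$, so these $t$ form a set of measure $O(R^{-2})$.

Choose an integer $j\ge1$ such that $e(t_0|x|^2)$ is periodic modulo $jL$ for all $t_0\in F_1$. If $|t-t_0|\le C_1/R^2$, then $z=R^{-2}-2i(t-t_0)$ satisfies $|z|\ge R^{-2}$ and $\operatorname{Re}(1/z)\gg R^2$. Poisson summation on each coset of $jL$ gives, for some $c>0$,
\begin{equation}\label{eq:near}
|\theta(t,2\tau m)|\ll R^d\exp\bigl(-cR^2\dist(2j\tau m,L^*)^2\bigr).
\end{equation}

We apply Lemma \ref{lem:rays} at the frequency $0$, with $2jT$ in place of $T$. At this frequency $q_t\asymp1$ and $B_s$ is the $s/R$-neighbourhood of $L^*$. It follows that the pairs $(m,\tau)$ with $\dist(2j\tau m,L^*)>s_0/R$ contribute
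\[
\ll R^{d-2}\sum_{s\ge s_0}e^{-cs^2}(s+1)^{32/7}.
\]
We choose the integer $s_0$ so that this is at most $\eps R^{d-2}$.

For given $\tau$ the number of remaining $m$ is at most $\cN(j\tau;X,Y)-1$, where $X=C_0H$ and $Y=R/s_0$. By Lemma \ref{lem:gap}(1), the integral of this number over the $|\tau|\le T$ with $\cN(j\tau;X,Y)<\eps_1X^d$ is
\[
\ll\frac XY\int_0^{\eps_1X^d}\lambda^{-2/d}\,d\lambda\ll s_0\,\eps_1^{1-2/d}.
\]
So these $\tau$ contribute at most $\eps R^{d-2}$ if $\eps_1$ is small enough. By Lemma \ref{lem:gap}(2), all other $\tau$ lie within $C_2/(RH)$ of a finite subset of $\cQ$, and neither this subset nor $C_2$ depends on $N$.

All these estimates concern absolute values. Hence, for every sufficiently large finite set $F\subset\cQ$ and every sufficiently large $C$, we may restrict \eqref{eq:fourier} to the boxes
\[
t=t_0+\frac a{R^2},\qquad\tau=\tau_0+\frac b{RH},\qquad t_0,\tau_0\in F,\quad|a|,|b|\le C.
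\]
For large $N$ the boxes are disjoint and the error is $O(\eps R^{d-2})$, with a constant independent of $\eps$.

\medskip\noindent\emph{The main term.}
On such a box we split $x$ and $m$ into residue classes and compare the sums with integrals. Note that $b|m|^2/(RH)\to0$. The mean value of
\[
e\bigl(t_0|x|^2+\tau_0(|x+m|^2-|x|^2)\bigr)
\]
over $L\times L$ is $G(t_0-\tau_0)G(\tau_0)$. So the sum over $m$ in \eqref{eq:fourier} equals
\[
\Delta^{-2}(RH)^d\bigl(G(t_0-\tau_0)G(\tau_0)\,I(a,b)+o(1)\bigr),
\]
uniformly on the box, where
\[
I(a,b)=\iint w(m)e^{-\pi|x|^2}e\bigl(a|x|^2+2b\ip xm\bigr)\,dx\,dm .
\]
Since $w$ vanishes near $0$, evaluating the Gaussian integral gives
\[
I(a,b)\ll(1+|a|)^{-d/2}\exp\bigl(-c'b^2/(1+a^2)\bigr)
\]
for some $c'>0$. Thus $I$ is integrable. By Fourier inversion, $\iint e(-a)I(a,b)\,da\,db$ is the density at $(1,0)$ of the image of $w(m)e^{-\pi|x|^2}dx\,dm$ under $(x,m)\mapsto(|x|^2,2\ip xm)$. This density is
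\[
e^{-\pi}\,\frac{|S^{d-2}|}4\int\frac{w(m)}{|m|}\,dm .
\]
We have $dt\,d\tau=da\,db/(R^3H)$ and $(RH)^d/(R^3H)=R^{d-2}$. As $F$ increases to $\cQ$, the sum over $t_0$ and $\tau_0$ tends to $\Sing_{\psi_1}(N)\Sing_{\psi_2}(N)$, uniformly in $N$. Taking $F$ and $C$ large, we obtain the asserted formula with an error $O(\eps R^{d-2})$ for all large $N$. As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Lemmas}

In the first three lemmas $L$ is integral and $d\ge5$. Let $L=L_1,L_2,\dots$ represent the classes in the genus of $L$. Let $\omega_i$ be proportional to $1/|O(L_i)|$, with $\sum\omega_i=1$. For a positive definite integral matrix $T$ of size $l\in\{1,2\}$, let $r(L_i,T)$ be the number of $l$-tuples in $L_i$ with Gram matrix $T$.

We give $L_p=L\otimes\Z_p$ its Haar probability measure and $\R^d$ the measure $dx/\Delta$. Let $\alpha_p(T)$ and $\alpha_\infty(T)$ be the densities at $T$ of the images of the product measures under the Gram map, taken with respect to the entries $T_{ij}$ with $i\le j$. The function $\alpha_p$ is locally constant on nonsingular matrices.

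\begin{lemma}\label{lem:siegel}
\begin{itemize}
\item[(1)] We have $\sum_i\omega_i\,r(L_i,T)=\alpha_\infty(T)\prod_p\alpha_p(T)$.
\item[(2)] For all integers $N\ge1$ we have $\alpha_\infty(N)=|S^{d-1}|N^{d/2-1}/(2\Delta)$ and $\alpha_p(N)=1+O(p^{1-d/2})$. Moreover $r(L,N)=\alpha_\infty(N)(\Sing(N)+o(1))$, where
\[
\Sing(N)=\prod_p\alpha_p(N)=\sum_{\alpha\in\Q/\Z}G(\alpha)e(-\alpha N).
\]
\item[(3)] If $L$ represents $N$, then $\Sing(N)\gg1$. Hence $\alpha_p(N)\asymp1$, uniformly in $p$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) is Siegel's theorem \cite{Sie}. Parts (2) and (3) are classical; see \cite[Propositions 1 and 2]{BD} for versions uniform in $L$.
\end{proof}

Suppose that $L$ represents $N$. As $l\to\infty$, the normalized Haar measure on $\{x\in L_p:|x|^2\equiv N\bmod p^l\}$ converges to a probability measure $\nu_p$ on the $p$-adic sphere $|x|^2=N$. Let $\nu=\prod_p\nu_p$, and for $(b,q)=1$ put
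\[
c(b/q)=\iint e\bigl(b\ip xy/q\bigr)\,d\nu(x)\,d\nu(y).
\]
By the Chinese remainder theorem, $c(b/q)$ is a product of terms $c(b_p/p^k)$ with $p^k\,\|\,q$ and $p\nmid b_p$.

\begin{lemma}\label{lem:local}
Let $q=p^k$ and $p\nmid b$. Then $c(b/q)\ll q^{-(d-2)/2}$. If $p\nmid2\Delta^2N$, then $c(b/q)\ll q^{-(d-1)/2}$.
\end{lemma}

\begin{proof}
We identify $\Q_p/\Z_p$ with $\Z[1/p]/\Z$. For $\xi\in L\otimes\Q_p$, orthogonality gives
\begin{equation}\label{eq:nu}
\int e(\ip\xi x)\,d\nu_p(x)=\frac1{\alpha_p(N)}\sum_{\alpha\in\Q_p/\Z_p}e(-\alpha N)\int_{L_p}e\bigl(\alpha|x|^2+\ip\xi x\bigr)\,dx .
\end{equation}
Let $\alpha$ have order $p^i$. The squared modulus of the integral on the right is at most the measure of $\{h\in L_p:2\alpha h\in L_p^*\}$, which is $O(p^{-id})$. Since $e(\alpha|x|^2)$ is periodic modulo $p^iL_p$, the integral vanishes unless $p^i\xi\in L_p^*$. So if $\xi$ has order $p^l$ modulo $L_p^*$, then \eqref{eq:nu} is $O(p^{-l(d-2)/2})$.

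If $y\in p^jL_p\setminus p^{j+1}L_p$, then $\xi=by/q$ has order $\gg p^{k-j}$. By scaling,
\[
\nu_p(p^jL_p)=p^{-j(d-2)}\alpha_p(Np^{-2j})/\alpha_p(N)\ll p^{-j(d-2)},
\]
where $\alpha_p$ vanishes outside $\Z_p$. Hence
\[
c(b/q)\ll\sum_{j\ge0}p^{-j(d-2)}p^{-(k-j)(d-2)/2}\ll q^{-(d-2)/2}.
\]

Now let $p\nmid2\Delta^2N$. By Hensel's lemma, the reduction of $\nu_p$ modulo $q$ is uniform on the solutions of $|x|^2\equiv N\bmod q$. So for $\xi=by/q$ we may restrict \eqref{eq:nu} to $\alpha$ of order at most $q$. As $|y|^2=N$, the vector $\xi$ has order $q$, and only $\alpha=a/q$ with $p\nmid a$ remain. Completing the square, we find that \eqref{eq:nu} has modulus
\[
\frac{q^{-d/2}}{\alpha_p(N)}\,\Bigl|\sum_{\substack{a\bmod q\\p\nmid a}}\Bigl(\frac aq\Bigr)^de\Bigl(-\frac{aN+\overline{4a}\,b^2N}q\Bigr)\Bigr|.
\]
This is a Kloosterman or Sali\'e sum with both arguments prime to $p$. Its modulus is at most $2\sqrt q$; see \cite[Chapters 11 and 12]{IK}.
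\end{proof}

\begin{lemma}\label{lem:series}
For $|n|<N$, the product \eqref{eq:beta} satisfies
\[
\beta(n)=\sum_{q\le N^{2d}}A(q)+O(N^{-d/2+\eps}),\qquad
A(q)=\sum_{\substack{b\bmod q\\(b,q)=1}}c(b/q)\,e(-bn/q).
\]
\end{lemma}

\begin{proof}
The function $A$ is multiplicative, and
\begin{equation}\label{eq:partial}
\sum_{i=0}^kA(p^i)=p^k\,(\nu_p\otimes\nu_p)\{\ip xy\equiv n\bmod p^k\}.
\end{equation}
Since $\alpha_p$ is constant near $T_n$, this equals $\alpha_p(T_n)/\alpha_p(N)^2$ for large $k$.

Let $p\nmid2\Delta^2N(N^2-n^2)$. By Hensel's lemma \eqref{eq:partial} does not depend on $k\ge1$, so $A(p^k)=0$ for $k\ge2$. Given $x$ modulo $p$, the relevant vectors $y$ correspond to the vectors of norm $N-n^2/N\ne0$ in the nondegenerate space $x^\perp$. A nondegenerate form in $j$ variables over $\mathbb F_p$ takes each nonzero value $p^{j-1}(1+O(p^{-(j-1)/2}))$ times. With $j=d-1$ and $j=d$ this gives $A(p)\ll p^{-3/2}$.

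For the other primes, Lemma \ref{lem:local} gives $A(p^k)\ll p^{-k/2}$. Therefore $\sum_qq^{1/4}|A(q)|\ll N^\eps$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:osc}
If the Borel set $\Omega$ lies in a cap of radius $1/2$ and $\lambda\ne0$, then
\[
\int_\Omega\int_\Omega e(\lambda\ip uv)\,d\sigma(u)\,d\sigma(v)\ll\sigma(\Omega)|\lambda|^{-(d-1)/2}.
\]
\end{lemma}

\begin{proof}
After a rotation the cap is fixed. Let $\phi$ be smooth, equal to $1$ on it, and supported in the concentric cap of radius $3/5$. On the support we have $\ip uv>0$. So the mixed Hessian of the phase, which is the inner product pairing between $u^\perp$ and $v^\perp$, is nondegenerate. By H\"ormander's theorem \cite{Hoe}, the operator with kernel $\phi(u)\phi(v)e(\lambda\ip uv)$ has norm $O(|\lambda|^{-(d-1)/2})$ on $L^2$. Apply this to the indicator function of $\Omega$.
\end{proof}

From here on $L$ is integral or irrational.

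\begin{lemma}\label{lem:wedge}
Let the finite set $S\subset L$ generate a lattice $L'$ of rank $i\ge1$. Then there are $m_1,\dots,m_i\in S$ with
\[
|m_1\wedge\dots\wedge m_i|\ge3^{-i}|S|\operatorname{covol}(L')\gg|S| .
\]
\end{lemma}

\begin{proof}
Choose the $m_j$ so that the left side is maximal. By Cramer's rule, all elements of $S$ have coordinates in $[-1,1]$ with respect to the $m_j$. Each coset of $\sum\Z m_j$ in $L'$ contains at most $3^i$ such points. Finally, $\operatorname{covol}(L')\gg1$ because $\bigwedge^iL$ is discrete.
\end{proof}

Part (1) of the next lemma is a two-scale form of G\"otze's measure estimate \cite[Lemmas 3.6--3.9]{Goe}, combined with a counting argument of Davenport \cite{Dav}. Part (2) is a variant of \cite[Lemma 3.11]{Goe}. We include proofs. Recall the definition \eqref{eq:count}.

\begin{lemma}\label{lem:gap}
Let $T\ge1$ be fixed and $1\le X\le Y$.
\begin{itemize}
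\item[(1)] For $\lambda\ge1$,
\[
\meas\{|t|\le T:\ \cN(t;X,Y)>\lambda\}\ll(X/Y)\lambda^{-2/d}.
\]
\item[(2)] For each $\eps>0$ there are a finite set $F\subset\cQ$ and a constant $C$ with the following property. If $X\ge C$, $|t|\le T$ and $\cN(t;X,Y)\ge\eps X^d$, then $\dist(t,F)\le C/(XY)$.
\end{itemize}
\end{lemma}

\begin{proof}
We give $\R^{2d}$ the norm $\max\{|h|/X,\,Y|k-2th|\}$. The symplectic form
\[
\ip k{h'}-\ip{k'}h=\ip{k-2th}{h'}-\ip{k'-2th'}h
\]
takes integer values on $L\times L^*$. It has modulus at most $1/2$ on pairs of vectors of norm at most $1/2$. So the lattice vectors of norm at most $1/2$ span an isotropic subspace $W$, and $\dim W\le d$. There are $\gg\cN(t;X,Y)$ such vectors, because the unit ball is covered by boundedly many sets of diameter $1/2$.

(1) Let $M$ be the least norm of a nonzero lattice vector. Packing in $W$ gives $\cN(t;X,Y)\ll(1+1/M)^d$. If $\cN(t;X,Y)>\lambda\ge1$, then $M\le1$, and hence $M\le\kappa$ for a number $\kappa\asymp\lambda^{-1/d}$. So there is $(h,k)\ne0$ with
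\[
|h|\le\kappa X,\qquad|k-2th|\le\kappa/Y .
\]
We must show that these $t$ have measure $O(\kappa^2X/Y)$. We may assume that $\kappa^2X/Y$ is small. Then $\kappa/Y$ is small too, so $h\ne0$.

We classify $t$ by the dyadic range $a\le|h|<2a$ and by the direction of $h$. With boundedly many classes for each $a$, we can ensure $a^2/2\le\ip h{h'}\le4a^2$ whenever $t,t'$ belong to the same class. For such $t,t'$ the integer $\ip k{h'}-\ip{k'}h$ differs from $2(t-t')\ip h{h'}$ by at most $4a\kappa/Y\le1/2$. According as this integer vanishes or not,
\[
|t-t'|\le\frac{4\kappa}{aY}\qquad\text{or}\qquad|t-t'|\ge\frac1{16a^2}.
\]
As $a\gg1$, the class has measure $O(a\kappa/Y)$. Summation over the dyadic $a\le\kappa X$ proves (1).

(2) For large $Y$, a lattice vector of norm at most $1/2$ is determined by $h$. So these $h$ form a set $S$ with $|S|\gg\eps X^d$. For large $X$, Lemma \ref{lem:wedge} shows that $S$ generates a lattice $L'$ of rank $d$ and index $O(1/\eps)$ in $L$. It also gives $d$ elements of $S$ with determinant $\gg\eps X^d$.

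Thus $W$ is the graph of a linear map $B$ with $BL'\subset L^*$. By Cramer's rule,
\[
\|B-2t\cdot\mathrm{id}\|\ll1/(\eps XY).
\]
For large $X$ these conditions leave only finitely many possibilities for $B$, depending on $\eps$ and $T$. Those which are not scalar have positive distance from the scalar maps, and are excluded when $X$ is large enough. So $B=2t_0\cdot\mathrm{id}$, and $2t_0L'\subset L^*$ forces $t_0\in\cQ$.
\end{proof}

For $t\in\R$ and $u\in\R^d$ we define
\[
\|u\|_t=\min_{(h,k)\in L\times L^*}\max\{|h|/R,\ R|u+2th-k|\},\qquad
B_s=\{u:\|u\|_t\le s\}.
\]
The set $B_s$ is symmetric and periodic modulo $L^*$. It contains the ball $|u|\le s/R$, and $B_s+B_{s'}\subset B_{s+s'}$.

The idea of estimating a product of two theta sums is due to Bentkus and G\"otze \cite{BG97}. They vary the quadratic term, whereas we vary the linear term.

\begin{lemma}\label{lem:product}
The sum \eqref{eq:theta} satisfies
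\[
|\theta(t,v)\,\theta(t,v')|\ll R^{2d}q_t^{-d}\exp\bigl(-\|v-v'\|_t^2\bigr).
\]
\end{lemma}

\begin{proof}
Put $u=v-v'$. In $\theta(t,v)\overline{\theta(t,v')}$ write the summation variables as $z\pm h/2$, with $h\in L$ and $z\in L+h/2$. The weight is $\exp(-\pi(2|z|^2+|h|^2/2)/R^2)$, and the part of the phase depending on $z$ is $\ip{u+2th}z$. Poisson summation in $z$ gives the bound
\[
\ll R^d\sum_{(h,k)\in L\times L^*}\exp\Bigl(-\frac\pi2\bigl(|h|^2/R^2+R^2|u+2th-k|^2\bigr)\Bigr).
\]
The points $(h/R,\,R(u+2th-k))$ have Euclidean length at least $\|u\|_t$. A set of diameter $1$ contains at most $\cN(t;R,R)=R^dq_t^{-d}$ of them. Since $\pi/2>1$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:pack}
Let $s,z\ge1$. A $1/R$-separated subset of $B_s\cap\{|u|\le z\}$ has $O((s^2q_tz)^d)$ elements.
\end{lemma}

\begin{proof}
Count the pairs $(h,k)$ with $|h|\le(s+1)R$ and $|u+2th-k|\le(s+1)/R$. The integral of this count over $u\in\R^d/L^*$ is $O(s^{2d})$. For $u\in B_s$ the count is at least $\cN(t;R,R)$. So $B_s/L^*$ has volume $O((s^2q_t/R)^d)$. The open balls of radius $1/(2R)$ around the given points are disjoint and lie in $B_{s+1}\cap\{|u|\le z+1\}$. Now compare volumes.
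\end{proof}

\begin{lemma}\label{lem:rays}
Let $d\ge9$, let $T,C_0\ge1$ be fixed, and let $N$ be large. For all $t\in\R$, $s\ge1$ and $0<X\le C_0H$,
\[
\sum_{\substack{m\in L\\0<|m|\le X}}\meas\{|\tau|\le T:\ \tau m\in B_s\}\ll\frac XH\,(s^2q_t)^{16/7}.
\]
\end{lemma}

\begin{proof}
By dyadic summation it suffices to consider $X/2<|m|\le X$, where $X\gg1$. The number of these $m$ is $O(X^d)$, and $X^d\ll XR$. Put $P=s^2q_t\gg1$.

Let $K(m)$ be the largest size of a $1$-separated subset of $B_s\cap\{\tau m:|\tau|\le T\}$. Let $J(m)/R$ be the length of the set
\[
I_m=B_{2s}\cap\R m\cap\{|u|\le1\}.
\]
The part of the segment lying in $B_s$ is covered by $K(m)$ translates of $I_m$. Hence
\begin{equation}\label{eq:KJ}
\meas\{|\tau|\le T:\tau m\in B_s\}\le\frac{K(m)J(m)}{R|m|}.
\end{equation}

\medskip\noindent\emph{Distribution of $K$.}
Suppose $K(m)\ge\lambda\ge2$. Taking the difference of two suitable consecutive points, we find $u_m\in B_{2s}\cap\R m$ with $1\le|u_m|\le4TX/\lambda$. Distinct lines $\R m$ meet at an angle $\gg H^{-2}$, and $R=H^{d-1}$. So points $u_m$ on distinct lines are $1/R$-separated. By Lemma \ref{lem:pack}, there are $\ell\ll(PX/\lambda)^d$ such lines.

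The $j$-th shortest primitive vector of $L$ has length $\gg j^{1/d}$. Therefore $\ell$ lines through the origin contain $O(X\ell^{1-1/d})$ nonzero lattice points of length at most $X$. We conclude that
\begin{equation}\label{eq:K}
\#\{m:K(m)\ge\lambda\}\ll X^d(P/\lambda)^{d-1}.
\end{equation}
For $0<\lambda<2$ this is trivial.

\medskip\noindent\emph{Distribution of $J$.}
Let $\lambda\ge1$ and suppose that $S=\{m:J(m)\ge\lambda\}$ is nonempty. Then $\lambda\le2R$. Choose $m_1,\dots,m_i\in S$ by Lemma \ref{lem:wedge}; in particular $|S|\ll X^i$. The sumset $I_{m_1}+\dots+I_{m_i}$ lies in $B_{2ds}\cap\{|u|\le d\}$. Its $i$-dimensional measure is at least
\[
(\lambda/R)^iX^{-i}|m_1\wedge\dots\wedge m_i| .
\]
So it contains $\gg\lambda^iX^{-i}|S|$ points which are $1/R$-separated. Lemma \ref{lem:pack} now gives
\[
|S|\ll X^i\min\{1,P^d\lambda^{-i}\}.
\]
Since $X\ll H$ and $\lambda\le2H^{d-1}$,
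\[
X^i\ll XR\,H^{i-d}\ll XR\,\lambda^{-(d-i)/(d-1)}.
\]
We bound the minimum by $(P^d\lambda^{-i})^{1/(d-3)}$. For $i\ge1$ we have $\frac i{d-3}+\frac{d-i}{d-1}\ge\frac{d-2}{d-3}$. Thus
\begin{equation}\label{eq:J}
\#\{m:J(m)\ge\lambda\}\ll XR\,\bigl(P^{d/(d-2)}/\lambda\bigr)^{(d-2)/(d-3)}.
\end{equation}
For $0<\lambda<1$ this is trivial.

\medskip
Let $a=d-3/2$ and let $a'$ be the conjugate exponent. Then $a<d-1$ and $a'<(d-2)/(d-3)$. By \eqref{eq:K} and \eqref{eq:J},
\[
\sum_mK(m)^a\ll X^dP^a,\qquad\sum_mJ(m)^{a'}\ll XR\,P^{a'd/(d-2)}.
\]
H\"older's inequality yields
\[
\sum_mK(m)J(m)\ll XR\,(X/H)^{(d-1)/a}P^{1+d/(d-2)}\ll XR\,(X/H)\,P^{16/7}.
\]
With \eqref{eq:KJ} this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:mean}
Under the assumptions of Lemma \ref{lem:rays},
\[
\sum_{0<|m|\le X}\int_{-T}^T|\theta(t,2\tau m)|\,d\tau\ll\frac XH\,R^dq_t^{16/7-d/2}.
\]
\end{lemma}

\begin{proof}
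For each $m$ let $\tau_m$ maximize $|\theta(t,2\tau m)|$ on $[-T,T]$. By Lemma \ref{lem:product},
\begin{align*}
|\theta(t,2\tau m)|&\le|\theta(t,2\tau m)\,\theta(t,2\tau_mm)|^{1/2}\\
&\ll R^dq_t^{-d/2}\exp\bigl(-\tfrac12\|2(\tau-\tau_m)m\|_t^2\bigr).
\end{align*}
So the integral over $\tau$ is
\[
\ll R^dq_t^{-d/2}\sum_{s=1}^\infty e^{-(s-1)^2/2}\meas\{|\tau|\le4T:\tau m\in B_s\}.
\]
Now sum over $m$, using Lemma \ref{lem:rays} with $4T$ in place of $T$.
\end{proof}

\end{document}
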